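\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{prop}[theorem]{PROPOSITION}
\newtheorem{remark}[theorem]{REMARK}
\newtheorem{definition}[theorem]{DEFINITION}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\CC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\rf}{\mathsf R}
\newcommand{\mo}{\mathbf p}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bull}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\it Proof:} }
\begin{document}
\title{Focused High-Velocity Limits for Schr\"odinger Operators in Two Dimensions: Total Flux, Slowly Decaying Fields and Non-Convex Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
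\maketitle

\begin{abstract}
We study inverse scattering outside a planar obstacle, with a long-range magnetic potential and a short-range electric potential. We compute high-velocity limits of the scattering operator on states that focus at one point, which may lie on the obstacle. They imply that, for any obstacle that is not removable, the scattering operator determines the total magnetic flux exactly. If the obstacle is a convex body together with finitely many points, it determines at once the obstacle, the magnetic field, the electric potential, the hidden fluxes modulo $2\pi$ and the long-range part of the magnetic potential. None of these has to be known beforehand, and rapid decay of the fields is not required. The same holds for obstacles of any shape and with any finite number of components if the differences of the fields decay rapidly. This proves the two-dimensional conjecture of Eskin and Isozaki, including the case of integer flux.
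\end{abstract}

\section{Introduction}

A charged particle moves in the plane outside an impenetrable compact set $K$. It feels a magnetic field $B$ and an electric potential $V$. By the Aharonov-Bohm effect \cite{ab} it also feels the fluxes hidden in $K$. Unless the total flux $\Phi$ vanishes, the magnetic potential $A$ decays no faster than $|x|^{-1}$, and the scattering operator $S$ depends on its long-range part
$$A_\infty(\omega)=\lim_{r\to\infty}rA(r\omega),\qquad \omega\in\Sp .$$
We ask whether $S$ determines all of these objects together. Our units are such that $e=c=\hbar=2m=1$.

High-velocity states that travel along lines avoiding $K$ were used for this problem by Nicoleau \cite{ni}, Weder \cite{we} and, for general long-range potentials, by Ballesteros and Weder \cite{bw}. Their recovery of the fields requires $K$ to be a convex body plus finitely many points, and the fields to decay faster than every power. Under these conditions \cite{bw} recovers $B$, and it recovers $V$ if $A_\infty$ is known. It proves uniqueness of $A_\infty$ and $\Phi$ if $V$ is known, $B\ne0$ and $A_\infty$ is real analytic.

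Eskin, Isozaki and O'Dell \cite{eio} and Eskin and Isozaki \cite{ei} treat smooth coefficients whose differences decay rapidly. For general obstacles they prove uniqueness assuming that the two long-range parts, and in particular the total fluxes, are equal. Theorems 3.2 and 3.4 of \cite{ei} drop this assumption for a known convex obstacle and $\Phi\notin2\pi\Z$; it is observed in \cite{bw} that this step also needs $V$ to be known. Section 3 of \cite{ei} ends with the conjecture that Theorem 3.4 there holds for arbitrary obstacles.

Lines that avoid the obstacle cannot remove these restrictions. The function ${\rm Re}\,(x_1+ix_2)^{-k}$, $k\geq2$, integrates to zero over every line that misses the origin. Moreover, in the second-order limit of \cite{bw} the line integral of $V$ appears added to a multiple of the line integral of $B$, with a factor that depends on $A_\infty$.

We use instead states that concentrate at a point $y$ on the scale of their wavelength. If $y\in\partial K$, they are reflected as by a half-plane. We obtain in this way the integrals of $A$ and $V$ along reflected rays, for $C^1$ boundaries. The reflected phase determines $\Phi$, and it determines $A_\infty$ once $B$ has been found. For a convex body, the reflected rays also make rapid decay unnecessary.

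Several ideas come from earlier work. The time-dependent approach is that of Enss and Weder \cite{ew}, and the use of the radial gauge with the angular momentum is due to Loss and Thaller \cite{lt}. Reflected high-frequency waves were used by Majda \cite{ma} to find convex hulls, and by Eskin \cite{es} to find potentials in bounded domains. Section \ref{rays} rests on the Pestov energy identity, in the Fourier form of Guillemin and Kazhdan \cite{gk}. The favorable sign of its boundary term at a convex reflector is used in \cite{es}, by Ilmavirta and Salo \cite{is} for $C^2$ functions on smooth compact surfaces, and for one-forms in \cite{jkr}. We need a further argument, because our functions are only measurable, the boundary is $C^1$ and the domain is unbounded. The last step for general obstacles follows the plan of \cite{eio}, which ends with Belishev's boundary control method \cite{be}.

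\subsection{Description of the Model and Main Results}

\paragraph{Description of the Model}\mbox{}

\noindent{\bf The Obstacle:}
\begin{definition}{\rm
The obstacle $K\subset\R^2$ is compact and has finitely many components. Each one is either a point, called a {\it dot}, or the closed region bounded by a regular simple closed $C^1$ curve. We denote by $F$ the union of the components of the second kind, and we set $\Lambda=\R^2\setminus K$. For the $l$-th component, $x_l$ is the dot itself or a fixed interior point.}
\end{definition}

\noindent{\bf The Fields and the Magnetic Potentials:}
\begin{definition}\label{pot}{\rm
The magnetic field is the restriction to $\Lambda$ of a real Lipschitz function $B$ on $\R^2$. The electric potential $V$ is real and measurable, and it is extended by zero to $K$. For some $\mu>2$ and $\alpha>1$,
\begin{equation}\label{decay}
|B(x)|+|\nabla B(x)|\leq C\jb{x}^{-\mu},\qquad |V(x)|\leq C\jb{x}^{-\alpha}.
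\end{equation}
The magnetic potential is $A=A^{(c)}+\nabla\lambda$, where
$$A^{(c)}(x)=\frac1{2\pi}\int\frac{(x-z)^\perp}{|x-z|^2}B(z)\,dz+\sum_l\beta_l\frac{(x-x_l)^\perp}{|x-x_l|^2},\qquad\beta_l\in\R,$$
$\lambda\in C^1(\R^2)$ is real, and $\lambda(r\omega)\to\lambda_\infty(\omega)$ uniformly on $\Sp$ as $r\to\infty$. We call $(K,A,V)$ a {\it system}. Its obstacle is {\it removable} if $F=\emptyset$ and all $\beta_l$ are integers.}
\end{definition}

Every potential in the larger class $\mathcal A_\Phi(B)$ of \cite{bw} has this form after a change of gauge supported near $K$. The total flux is $\Phi=\int B+2\pi\sum_l\beta_l$, and for some $\epsilon>0$ (see \cite{ju})
\begin{equation}\label{coul}
A^{(c)}(x)=\frac{\Phi}{2\pi}\frac{x^\perp}{|x|^2}+O(|x|^{-1-\epsilon}).
\end{equation}
In this generality we define $A_\infty(\omega)=(\Phi/2\pi+\partial_\theta\lambda_\infty)\,\omega^\perp$ as a distribution in the polar angle $\theta$ of $\omega$.

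\noindent{\bf The Hamiltonians and the Scattering Operator:}
Let $\mo=-i\nabla$ and $H_0=\mo^2$. The operator $H=(\mo-A)^2+V$ is defined by closing its form on $C_0^\infty(\Lambda)$. A point has zero capacity, so adding a dot with $\beta_l=0$ does not change $H$. The wave operators $W_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH}1_\Lambda e^{-itH_0}$ exist \cite[Proposition 5.1]{bw}, and $S=W_+^*W_-$.

Let $g\in C^1(\Lambda)$, with $|g|=1$, $\nabla g=i(\tilde A-A)g$ and $g(r\omega)\to G(\omega)$ uniformly. Since $(g(x)-G(\pm\mo))e^{-itH_0}\to0$ strongly as $t\to\pm\infty$, the operators associated with $\tilde A$ are
\begin{equation}\label{gauge}
\tilde H=gH\bar g,\qquad \tilde S=G(\mo)\,S\,\overline G(-\mo).
\end{equation}

\begin{definition}{\rm
Two systems are {\it equivalent} if $F_1=F_2$, $V_1=V_2$ almost everywhere, and there is $g\in C^1(\Lambda_1\cap\Lambda_2)$ with $|g|=1$, $\nabla g=i(A_2-A_1)g$ and $g(x)\to1$ as $|x|\to\infty$.}
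\end{definition}

Equivalent systems have the same exterior magnetic field, the same hidden fluxes modulo $2\pi$, the same $\Phi$ and the same $A_\infty$. By \eqref{gauge} they have the same $S$. Hence equivalence is the most that scattering data can give.

\paragraph{Main Results}\mbox{}

\noindent{\bf Injectivity:} The next theorem is proved in Sections \ref{flux} and \ref{inj}.

\begin{theorem}\label{main}
Consider two systems with $S_1=S_2$, and suppose that the first obstacle is not removable. Then
$$\Phi_1=\Phi_2,\qquad {\rm conv}\,F_1={\rm conv}\,F_2 .$$
Moreover, the systems are equivalent if one of the following conditions holds.
\begin{itemize}
\item[\rm(a)] $F_1$ is convex or empty.
\item[\rm(b)] $B_1-B_2$ and $V_1-V_2$ are $O(|x|^{-N})$ at infinity for every $N$.
\end{itemize}
\end{theorem}

In (a) no decay beyond \eqref{decay} is assumed, and nothing is assumed about $K_2$. Except in (b), the proof uses only the high-velocity limits stated below. Some hypothesis on the obstacle is needed: a single dot with $\beta\in2\Z$ and $B=V=\lambda=0$ gives $S=I$. We do not know whether equivalence holds when both (a) and (b) fail.

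\begin{corollary}\label{conj}
Suppose that $F_1,F_2\neq\emptyset$ and that {\rm(a)} or {\rm(b)} holds. Let $S_1=G(\mo)S_2\overline G(-\mo)$, where $G=e^{i(k\theta+\varphi)}$, $k\in\Z$ and $\varphi\in C^1(\Sp)$ is real. Then $F_1=F_2$, $V_1=V_2$, and $A_1$ and $A_2$ are related by a gauge transformation as in \eqref{gauge}.
\end{corollary}

The systems of \cite[Section 3]{ei} satisfy Definition \ref{pot} and (b). Corollary \ref{conj} therefore proves the conjecture made there. It does so without assuming that the obstacles coincide or that $\Phi\notin2\pi\Z$.

\noindent{\bf High-Velocity Limits (Reconstruction Formulae):}
For $y\in\overline\Lambda$ and $v\geq1$ we set
$$(U_v\phi)(x)=v\,\phi(v(x-y)).$$
A direction $\omega$ is {\it free at $y$} if $y+r\omega\in\Lambda$ for all $r>0$. When $y\in\partial F$ we also require $\omega\cdot\nu>0$, where $\nu$ is the unit normal at $y$ pointing into $\Lambda$. The free directions form an open set. For them we define
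$$a(y,\omega)=\int_0^\infty\omega\cdot A(y+r\omega)\,dr .$$
For a function $f$ we write $Df(y,\omega)=\int_0^\infty f(y+r\omega)\,dr$. We attach to $y$ an operator $S^y$.
\begin{itemize}
\item If $y\in\Lambda$, then $S^y=I$. We put $\omega^*=-\omega$.
\item If $y\in\partial F$, then $S^y\phi=-\phi\circ\rf$, where $\rf x=x-2(x\cdot\nu)\nu$. We put $\omega^*=-\rf\omega$, the mirror image of $\omega$ in the normal.
\item If $y$ is a dot with coefficient $\beta$, then $S^y=S_\beta$. This operator equals $e^{i\pi\beta}$ on the angular momenta $m\geq\beta$ and $e^{-i\pi\beta}$ on the angular momenta $m<\beta$.
\end{itemize}
The next two theorems are proved in Section \ref{limits}.

\begin{theorem}\label{one}{\bf (Reconstruction Formula I)}
Let $\phi,\psi\in L^2(\R^2)$ be such that $\hat\phi(-\xi)$ and $\hat\psi(\xi)$ vanish unless $\xi/|\xi|$ is free at $y$. Then
$$\lim_{v\to\infty}(SU_v\phi,U_v\psi)=\big(S^ye^{-ia(y,-\mo)}\phi,\;e^{-ia(y,\mo)}\psi\big).$$
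\end{theorem}

\begin{theorem}\label{two}{\bf (Reconstruction Formula II)}
Consider two systems, and set $f=V_1-V_2$. Let $\Gamma$ be the open cone over an open arc $I\subset\Sp$. Assume one of the following.
\begin{itemize}
\item[\rm(i)] $K_1=K_2$, $A_1=A_2$, $y\in\partial F_1$, and $\omega,\omega^*$ are free at $y$ for all $\omega\in I$.
\item[\rm(ii)] The cones $y\pm\Gamma$ and a disc centered at $y$ lie in $\Lambda_1\cap\Lambda_2$, and $A_1=A_2$ on these sets.
\end{itemize}
Let $\hat\psi\in C_0^\infty(\Gamma)$, $\phi=S^y\psi$, $\phi^-=e^{ia(y,-\mo)}\phi$ and $\psi^+=e^{ia(y,\mo)}\psi$. Then, with $\omega=\xi/|\xi|$,
$$\lim_{v\to\infty}v\big((S_1-S_2)U_v\phi^-,U_v\psi^+\big)=-\frac i2\int\big[Df(y,\omega)+Df(y,\omega^*)\big]\frac{|\hat\psi(\xi)|^2}{|\xi|}\,d\xi .$$
\end{theorem}

\noindent{\bf Reconstruction of the Long-Range Part, Without Knowing $V$:}

\begin{corollary}\label{rec}
Suppose that $F\neq\emptyset$ and that $A_\infty$ is continuous. Given $\nu\in\Sp$, let $y\in F$ maximize $y\cdot\nu$. With finitely many exceptions, $\nu$ is free at $y$. Theorem \ref{one} then gives the function $\Theta(\omega)=e^{i(a(y,\omega)-a(y,\omega^*))}$ near $\nu$, and
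\begin{equation}\label{ainf}
A_\infty(\nu)\cdot\nu^\perp=\frac1{2i}\,\partial_\theta\Theta(\nu)+\int_0^\infty rB(y+r\nu)\,dr .
\end{equation}
\end{corollary}

\subsection{Notation}
We write $\jb x=(1+|x|^2)^{1/2}$, $\hat x=x/|x|$ and $x^\perp=(-x_2,x_1)$. For a function, $\hat\phi$ is its unitary Fourier transform. Functions on $\Sp$ are extended homogeneously of degree zero. Inner products are linear in the first entry. The open disc of center $x$ and radius $r$ is $\mathbb D_r(x)$. We put $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$, so that
\begin{equation}\label{split}
\omega\cdot\nabla=e^{i\theta}\partial+e^{-i\theta}\bar\partial .
\end{equation}
For a function $w(x,\omega)$ we set $w_n(x)=\frac1{2\pi}\int_0^{2\pi}e^{-in\theta}w(x,\omega)\,d\theta$. The line integral of $f$ is $Xf(x,\omega)=Df(x,\omega)+Df(x,-\omega)$. Constants $C$ do not depend on $v$.

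\section{The Obstacle}

Suppose that $F\ne\emptyset$. We put
$$\CC={\rm conv}\,F,\qquad\Omega=\R^2\setminus\CC,\qquad h(\nu)=\max_{x\in\CC}x\cdot\nu,\qquad\Pi_\nu=\{x:x\cdot\nu>h(\nu)\}.$$
Each supporting line $\partial\Pi_\nu$ contains an extreme point of $\CC$. Such a point belongs to $\partial F$, and the normal to $\partial F$ there is $\nu$. In particular $\CC$ has no corners, and a point of the plane lies on at most two supporting lines.

\begin{lemma}\label{part}
The set $\Omega$ is a countable disjoint union of measurable sets $T$, each contained in a half-plane $\Pi_{\nu_T}$, with the following properties. Four of them are unbounded, and the others satisfy $\sum|T|^{1/2}<\infty$. On every $T$ we have $|x|\leq\sqrt2\,x\cdot\nu_T+C$, with $C$ independent of $T$.
\end{lemma}

\pf For $j\geq2$ let $Q_j$ be the polygon circumscribed about $\CC$ whose normals have angles in $2\pi2^{-j}\Z$. Then $\bigcap Q_j=\CC$. Divide the complement of the rectangle $Q_2$ into four sets, according to which of its normals maximizes $x\cdot\nu-h(\nu)$. The last inequality holds on these sets, and trivially on $Q_2$.

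The set $Q_j\setminus Q_{j+1}$ consists of at most $2^j$ triangles, each contained in some $\Pi_\nu$. Their bases are sides of $Q_{j+1}$ and their base angles are $\pi2^{-j}$. A triangle with base $b$ has area $\frac14b^2\tan(\pi2^{-j})$. The bases add up to at most the perimeter of $Q_2$. Hence these triangles contribute at most $C2^{-j/2}$ to $\sum|T|^{1/2}$.\bull

\section{The Magnetic Potentials}

In this section and the next two we translate $y$ to the origin. We let $\beta$ be the coefficient of the dot at $0$, and $\beta=0$ if there is none. We fix $\sigma$ with $1<\sigma<\min(2,\mu-1,\alpha)$, and we write $L=x^\perp\cdot\mo$.

\begin{lemma}\label{radial}{\bf (The Radial Gauge)}
Let $\Sigma$ be open, star-shaped with respect to $0$, and contain no point $x_l\neq0$. Set $\ell(x)=\int_0^1x\cdot A(sx)\,ds$. On $\Sigma\setminus\{0\}$,
$$e^{-i\ell}\big((\mo-A)^2+V\big)e^{i\ell}=H_0-2cL+q,\qquad |c|+|q|\leq C\jb x^{-\sigma}+C|\beta|\,|x|^{-2}.$$
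\end{lemma}

\pf The field $A-\beta x^\perp/|x|^2$ is continuous on $\Sigma$ and has curl $B$. Poincar\'e's formula, which extends to such fields by mollification, shows that $\ell\in C^1(\Sigma)$ and
\begin{equation}\label{poin}
A=\nabla\ell+c\,x^\perp,\qquad c(x)=\frac\beta{|x|^2}+\int_0^1sB(sx)\,ds .
\end{equation}
This gives the identity, with $q=i\,x^\perp\cdot\nabla c+|x|^2c^2+V$. The integral in \eqref{poin} is $O(\jb x^{-2})$, and
$$|x^\perp\cdot\nabla c|\leq C|x|\int_0^1s^2\jb{sx}^{-\mu}ds\leq C\jb x^{-\sigma}.$$
The bounds follow.\bull

By \eqref{coul}, $\ell(r\omega)\to a(0,\omega)$ as $r\to\infty$, locally uniformly on the free directions.

\section{The Hamiltonian}

The operator $H^v=v^{-2}U_v^*HU_v$ acts in $L^2(v\Lambda)$. Its potentials are $A^v=v^{-1}A(\cdot/v)$ and $V^v=v^{-2}V(\cdot/v)$, and its wave operators are $W_\pm^v=U_v^*W_\pm U_v$.

We compare it with a model operator $H^\infty$ on a domain $\Lambda^\infty$. If $0\in\Lambda$, the model is $H_0$. If $0\in\partial F$, it is the Dirichlet Laplacian on $\{x\cdot\nu>0\}$. If $0$ is a dot, it is the Friedrichs extension of $(\mo-\beta x^\perp/|x|^2)^2$ on $\R^2\setminus\{0\}$. Its wave operators are denoted by $W_\pm^\infty$. All functions are extended by zero to $\R^2$.

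\begin{lemma}\label{blow}
For $t\in\R$ and $\phi\in L^2(\Lambda^\infty)$, $e^{itH^v}1_{v\Lambda}\phi\to e^{itH^\infty}\phi$ in $L^2(\R^2)$ as $v\to\infty$.
\end{lemma}

\pf Let $z\notin\R$, $\psi\in L^2(\R^2)$ and $u_v=(H^v-z)^{-1}1_{v\Lambda}\psi$. Both $u_v$ and $(\mo-A^v)u_v$ are bounded in $L^2$. We have $V^v\to0$ uniformly, and $A^v-\beta x^\perp/|x|^2\to0$ uniformly on bounded sets. For large $v$, a given compact subset of $\Lambda^\infty$ lies in $v\Lambda$, and a given compact set disjoint from $\overline{\Lambda^\infty}$ lies in $vF$. Here we use that $\partial F$ is $C^1$.

Let $u$ be a weak limit point of $u_v$. For $\eta\in C_0^\infty(\R^2)$, the functions $\eta u_v$ are bounded in the form domain of $(\mo-\beta x^\perp/|x|^2)^2$, so $\eta u$ belongs to it. Moreover, $u$ has finite energy and vanishes outside $\Lambda^\infty$. Thus $u$ lies in the form domain of $H^\infty$. Testing against $C_0^\infty(\Lambda^\infty)$ gives $u=(H^\infty-z)^{-1}1_{\Lambda^\infty}\psi$. The identity ${\rm Im}\,z\,\|u_v\|^2={\rm Im}(u_v,\psi)$ and its analogue for $u$ show that the convergence is strong.

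By the Stone-Weierstrass theorem, $\varphi(H^v)1_{v\Lambda}\to\varphi(H^\infty)1_{\Lambda^\infty}$ strongly for continuous $\varphi$ vanishing at infinity. Applying this to $\varphi(E)$ and $e^{itE}\varphi(E)$ proves the lemma for the dense set of vectors $\phi=\varphi(H^\infty)\psi$.\bull

\section{High-Velocity Limits for the Wave and Scattering Operators}\label{limits}

\subsection{High-Velocity Estimates I. The Magnetic Potential}

Let $\Gamma$ be the open cone over an arc of free directions, and let $\hat\phi\in C_0^\infty(\pm\Gamma)$. Choose an open cone $\Gamma'$, over an arc with closure in the previous one, such that ${\rm supp}\,\hat\phi\subset\pm\Gamma'$. Choose a smooth $\chi$ supported in $\Gamma\cap\{|x|\geq1/2\}$, homogeneous of degree zero for $|x|\geq1$, and equal to $1$ on $\Gamma'\cap\{|x|\geq1\}$. We set
\begin{equation}\label{app}
\Psi_v(t)=e^{i\ell(x/v)}\chi\,e^{-itH_0}\phi,\qquad\phi^\pm=e^{ia(0,\pm\mo)}\phi .
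\end{equation}

\begin{lemma}\label{cook}
For $\pm t\geq0$ and $v\geq1$,
\begin{equation}\label{tail}
\|e^{-itH^v}W_\pm^v\phi^\pm-\Psi_v(t)\|\leq C\big(v^{-1}\jb{t/v}^{1-\sigma}+\jb t^{-1}\big).
\end{equation}
Moreover, $W^v_\pm\phi^\pm\to W_\pm^\infty\phi$ as $v\to\infty$.
\end{lemma}

\pf Recall that $L$ commutes with $H_0$. By non-stationary phase there is $c_0>0$ such that, for $\pm t\geq0$, the functions $e^{-itH_0}\phi$ and $e^{-itH_0}L\phi$ and their gradients are $O((1+|x|+|t|)^{-N})$ outside $\Gamma'\cap\{|x|\geq1+c_0|t|\}$. The rescaled coefficients of Lemma \ref{radial} are bounded by $Cv^{-2}\jb{x/v}^{-\sigma}+C|\beta||x|^{-2}$. Therefore $\Psi_v(t)$ lies in the domain of $H^v$, and
$$\|(H^v-i\partial_t)\Psi_v(t)\|\leq C\big(v^{-2}\jb{t/v}^{-\sigma}+\jb t^{-2}\big).$$
As $t\to\pm\infty$ we have, in $L^2$,
\begin{equation}\label{free}
e^{-itH_0}\phi=(2it)^{-1}e^{i|x|^2/4t}\hat\phi(x/2t)+o(1).
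\end{equation}
Hence $\Psi_v(t)-e^{-itH_0}\phi^\pm\to0$ for fixed $v$. Integrating the derivative of $e^{itH^v}\Psi_v(t)$ from $t$ to $\pm\infty$ gives \eqref{tail}.

The same argument gives $\|e^{-itH^\infty}W_\pm^\infty\phi-\chi e^{-itH_0}\phi\|\leq C\jb t^{-1}$. For fixed $t$, $\Psi_v(t)\to\chi e^{-itH_0}\phi$ as $v\to\infty$. By Lemma \ref{blow},
$$\limsup_{v\to\infty}\|W_\pm^v\phi^\pm-W_\pm^\infty\phi\|\leq C\jb t^{-1},$$
and we let $t\to\pm\infty$.\bull

\noindent{\bf Proof of Theorem \ref{one}:}
By linearity and density, the convergence in Lemma \ref{cook} extends to the states in the theorem. It remains to check that $(W_-^\infty\phi,W_+^\infty\psi)=(S^y\phi,\psi)$ for these states. This is trivial if $y\in\Lambda$. For a dot, the model scattering operator equals $e^{i\pi(|m|-|m-\beta|)}$ on angular momentum $m$ \cite{ab,ru}, so it is $S_\beta$. For the half-plane, the method of images gives
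\begin{equation}\label{image}
W_-^\infty\phi=1_{\Lambda^\infty}(\phi-\phi\circ\rf),\qquad W_+^\infty\psi=1_{\Lambda^\infty}(\psi-\psi\circ\rf).
\end{equation}
The inner product of these functions is $(\phi-\phi\circ\rf,\psi)$. Finally $(\phi,\psi)=0$, because $\hat\phi$ and $\hat\psi$ live in opposite half-planes.\bull

\noindent{\bf Proof of Corollary \ref{rec}:}
A dot lies on at most one outer normal ray of $\CC$, so there are finitely many exceptional $\nu$. For $\omega$ near $\nu$, integrate \eqref{poin} over the arc from $r\omega^*$ to $r\omega$ and let $r\to\infty$. We obtain
$$a(y,\omega)-a(y,\omega^*)=\int_{\omega^*}^{\omega}\Big(A_\infty(\omega')\cdot\omega'^\perp-\int_0^\infty rB(y+r\omega')\,dr\Big)d\theta' .$$
Differentiation at $\omega=\nu$ gives \eqref{ainf}.\bull

\begin{remark}{\rm
Theorem \ref{one} and Corollary \ref{rec} also hold for the unbounded electric potentials allowed in \cite{bw}. These satisfy $\|V\|_{L^2(|x|>r)}\leq C\jb r^{1-\alpha}$. In Lemma \ref{blow} one uses $\|V^v\|_2\leq C/v$ and $\|u\|_4^2\leq C\|u\|\,\|(\mo-A^v)u\|$. In Lemma \ref{cook}, $\|V^v\Psi_v(t)\|\leq Cv^{-1}\jb t^{-1}\jb{t/v}^{1-\alpha}$, whose integral is $O(v^{-1}\log v)$. Thus the assumption that $A_\infty$ is known can be deleted from \cite[Theorem 1.12]{bw} if our limit is added to the data: that theorem gives $B$, \eqref{ainf} gives $A_\infty$, and the same theorem then gives $V$.}
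\end{remark}

\subsection{High-Velocity Estimates II. The Electric Potential}

\noindent{\bf Proof of Theorem \ref{two}:}
Put $f^v=v^{-2}f(\cdot/v)$ and $s_j=(S_jU_v\phi^-,U_v\psi^+)$. Define
$$u_j^-(t)=e^{-itH_j^v}W^v_{j,-}\phi^-,\qquad u_j^+(t)=e^{-itH_j^v}W^v_{j,+}\psi^+ .$$
Then $s_j=(u_j^-(t),u_j^+(t))$ for every $t$.

{\it Case} (i). Let $\Psi_v(t)$ be the function \eqref{app} built from $\phi$ for $t<0$ and from $\psi$ for $t>0$. It is the same for both systems. We have
$$\frac d{dt}(u_1^-,u_2^+)=-i(f^vu_1^-,u_2^+).$$
Let $\tau\geq1$. By \eqref{tail}, $\|u_1^\pm(\pm\tau v)-u_2^\pm(\pm\tau v)\|\leq Cv^{-1}\tau^{1-\sigma}$. Integration over $|t|\leq\tau v$ therefore gives, uniformly in $v$,
\begin{equation}\label{duh}
v(s_1-s_2)=-i\int_{-\tau}^\tau\big(f(\cdot/v)\,u_1^-(sv),u_2^+(sv)\big)\,ds+O(\tau^{1-\sigma}).
\end{equation}
By \eqref{image}, $W_-^\infty\phi=W_+^\infty\psi$. Lemma \ref{cook} then shows that $\|u_j^-(t)-u_j^+(t)\|$, which does not depend on $t$, tends to zero. So for fixed $s\neq0$ both $u_1^-(sv)$ and $u_2^+(sv)$ equal $\Psi_v(sv)+o(1)$ in $L^2$. By \eqref{free}, the integrand in \eqref{duh} converges boundedly to
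\begin{equation}\label{dens}
\int f(2s\xi)|\hat\phi(\xi)|^2d\xi\quad(s<0),\qquad\int f(2s\xi)|\hat\psi(\xi)|^2d\xi\quad(s>0).
\end{equation}
Let $v\to\infty$ and then $\tau\to\infty$. Since $|\hat\phi(\xi)|=|\hat\psi(\rf\xi)|$, the formula follows.

{\it Case} (ii). Now $\phi=\psi$. Let $\Sigma$ be the union of the disc and the two cones. In \eqref{app} replace $\chi$ by $\chi_0(x/v)$, where $\chi_0$ is smooth, supported in $\Sigma$, homogeneous of degree zero for large $|x|$, and equal to $1$ near $0$ and on $\pm\Gamma'$. The resulting $\Psi_v$ is again the same for both systems.

Put $\rho_j=(H_j^v-i\partial_t)\Psi_v$. Here $\beta=0$, and the terms containing derivatives of the cutoff have norm $O((v+|t|)^{-N})$. Thus $\|\rho_j(t)\|\leq Cv^{-2}\jb{t/v}^{-\sigma}$ for all $t\in\R$, and $\|u_j^\pm(t)-\Psi_v(t)\|\leq C/v$. Integrating $\frac d{dt}(\Psi_v,u_j^+)=i(\rho_j,u_j^+)$ over $\R$ we find
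$$s_j=\|\psi\|^2-i\int(\rho_j,u_j^+)\,dt=\|\psi\|^2-i\int(\rho_j,\Psi_v)\,dt+O(v^{-2}).$$
As $\rho_1-\rho_2=f^v\Psi_v$,
$$v(s_1-s_2)=-i\int_\R\big(f(\cdot/v)\Psi_v(sv),\Psi_v(sv)\big)\,ds+O(v^{-1}).$$
The integrand is bounded by $C\jb s^{-\alpha}$ and converges to \eqref{dens}.\bull

\section{Integrals Along Reflected Rays}\label{rays}

In this section $F=\CC$ is convex and not empty. We orient $\partial\CC$ counterclockwise and denote by $\vartheta$ the angle of its tangent. This function is continuous and non-decreasing, with total increment $2\pi$. The reflection $\rf$ acts on angles by $\theta\mapsto2\vartheta-\theta$. Hence, for a real function $w$ and $y\in\partial\CC$,
\begin{equation}\label{real}
w(y,\rf\omega)=w(y,\omega)\ \text{ for a.e. }\omega\quad\Longrightarrow\quad e^{in\vartheta(y)}w_n(y)\in\R .
\end{equation}

\begin{lemma}\label{chain}
Let $n_0\geq1$. For $n=n_0,n_0+2,\dots$ let $w_n$ be a bounded function on $\Omega$ with $\nabla w_n\in L^2(\Omega)\cap L^6(\Omega)$. Suppose that
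$$\partial w_n+\bar\partial w_{n+2}=0\ \text{ in }\Omega,\qquad e^{in\vartheta}w_n\ \text{ is real on }\partial\CC,\qquad\liminf_{n\to\infty}\|\nabla w_n\|_{L^2(\Omega)}=0 .$$
Then every $w_n$ vanishes.
\end{lemma}

\pf For smooth $w$ and large $r$, Green's formula gives
\begin{equation}\label{green}
\int_{\Omega\cap\mathbb D_r(0)}\big(|\partial w|^2-|\bar\partial w|^2\big)=\frac12\,{\rm Im}\oint_{|x|=r}\bar w\,dw-\frac12\,{\rm Im}\oint_{\partial\CC}\bar w\,dw .
\end{equation}
By Young's theorem \cite{yo}, the Riemann-Stieltjes integral $\oint\bar w\,dw$ exists for $w\in C^\gamma$, $\gamma>1/2$, and is continuous in the $C^\gamma$ norm. Since $W^{1,6}\subset C^{2/3}$, \eqref{green} holds for $w_n$ by approximation.

By Wirtinger's inequality, the integral over $|x|=r$ has modulus at most $r\oint_{|x|=r}|\nabla w_n|^2|dx|$. This tends to zero along a sequence of radii, because $\nabla w_n\in L^2$.

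On $\partial\CC$ write $w_n=e^{-in\vartheta}\rho$, with $\rho$ real and continuous. The imaginary part of a Riemann sum for $\oint\bar w_n\,dw_n$ is
$$-\sum_i\rho(y_i)\rho(y_{i+1})\sin n\big(\vartheta(y_{i+1})-\vartheta(y_i)\big).$$
It converges to $-n\oint\rho^2d\vartheta$. Therefore
\begin{equation}\label{pest}
\|\partial w_n\|^2-\|\bar\partial w_n\|^2=\frac n2\oint_{\partial\CC}|w_n|^2\,d\vartheta\geq0 .
\end{equation}
It follows that $\|\bar\partial w_n\|\leq\|\partial w_n\|=\|\bar\partial w_{n+2}\|\leq\|\partial w_{n+2}\|=\cdots$. By the last hypothesis all these norms vanish. So $w_n$ is constant, and the constant is zero by \eqref{pest}.\bull

\begin{prop}\label{brt}
Let $f$ be real and measurable, with $f=0$ on $\CC$ and $|f|\leq C\jb x^{-\alpha}$, $\alpha>1$. Suppose that $Xf=0$ on almost every line that misses $\CC$. Suppose also that, for every $y\in\partial\CC$,
$$Df(y,\omega)+Df(y,\omega^*)=0\qquad\text{for almost every $\omega$ with }\omega\cdot\nu>0 .$$
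Then $f=0$ almost everywhere.
\end{prop}

\pf {\it Step 1: two multipliers.} Let $k$ be a bounded function on $\Sp$, and put $X_kf=\int k(\omega)Xf(\cdot,\omega)\,d\theta$. The Fourier multipliers of $f\mapsto\nabla(Df)_n$ and of $f\mapsto\nabla X_kf$ are, respectively,
\begin{equation}\label{mult}
i^{|n|+1}e^{-in\arg\xi}\,\hat\xi\qquad\text{and}\qquad2\pi i\,\big(k(\hat\xi^\perp)+k(-\hat\xi^\perp)\big)\,\hat\xi .
\end{equation}
For test functions this follows from $\int_0^\infty J_{|n|}(r)\,dr=1$ and $\int_\R e^{ir\omega\cdot\xi}dr=2\pi\delta(\omega\cdot\xi)$. It extends to our $f$ by approximation, since $(Df)_n$ and $X_kf$ are convolutions with kernels bounded by $C/|x|$, and $f\in L^q$ for all $q>2/\alpha$. These convolutions are bounded and continuous.

When $k$ is the indicator of an arc $J$ we write $X_J$. If $k=e^{-in\theta}1_J$, both operators in \eqref{mult} are built from Riesz transforms and half-plane projections. They are therefore bounded on $L^q$, $1<q<\infty$, uniformly in $J$.

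{\it Step 2: the transport equation.} For $x\in\Pi_\nu$ define
\begin{equation}\label{wdef}
w(x,\omega)=Df(x,\omega)-1_{\{\omega\cdot\nu<0\}}Xf(x,\omega)=
\begin{cases}Df(x,\omega),&\omega\cdot\nu>0,\\-Df(x,-\omega),&\omega\cdot\nu<0.\end{cases}
\end{equation}
If $x\in\Pi_\nu\cap\Pi_{\nu'}$ and $\omega\cdot\nu>0>\omega\cdot\nu'$, then the line $x+\R\omega$ misses $\CC$. So $w$ is well defined almost everywhere on $\Omega\times\Sp$. It is bounded, real and odd in $\omega$, and $\omega\cdot\nabla w=-f$. By \eqref{split}, $\partial w_n+\bar\partial w_{n+2}=0$ for odd $n\geq1$.

By Step 1, $\|\nabla w_n\|_{L^q(\Pi_\nu)}\leq C_{n,q}\|f\|_q$ for $2\leq q<\infty$, uniformly in $\nu$. On a bounded piece $T$ of Lemma \ref{part}, H\"older's inequality gives $\int_T|\nabla w_n|^q\leq C_{n,q}|T|^{1/2}\|f\|_{2q}^q$. Summing over $T$, we get $\nabla w_n\in L^2(\Omega)\cap L^6(\Omega)$.

Let $y\in\partial\CC$ have normal $\nu$. Approaching $y$ from $\Pi_\nu$, we see that $w_n(y)$ is the Fourier coefficient of \eqref{wdef} at $x=y$. For almost every $\omega$ with $\omega\cdot\nu>0$ the hypothesis gives $w(y,\rf\omega)=-Df(y,\omega^*)=w(y,\omega)$. So \eqref{real} applies.

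{\it Step 3: high angular frequencies.} Let $M_N$ denote the mean over the angles in $[\theta-1/N,\theta+1/N]$. It multiplies the $n$-th Fourier coefficient by $m_n=\sin(n/N)/(n/N)$, and $\sum m_n^2=\pi N$. We claim that
\begin{equation}\label{oN}
\|\nabla M_Nw\|^2_{L^2(\Omega\times\Sp)}=o(N),\qquad N\to\infty .
\end{equation}
As $w$ is odd, it is enough to integrate over $\mathcal E=\bigcup_TT\times\{\omega:\omega\cdot\nu_T\geq0\}$. On $\mathcal E$, by \eqref{wdef},
\begin{equation}\label{dec}
M_Nw=M_NDf-\frac N2X_Jf ,
\end{equation}
where $J=J(T,\theta)$ is the part of $[\theta-1/N,\theta+1/N]$ on which $\omega'\cdot\nu_T<0$.

For the first term in \eqref{dec}, \eqref{mult} and Parseval's identity give
$$\int_{\mathcal E}|\nabla M_NDf|^2\leq2\pi^2N\|f\|_2^2 .$$
If $f$ is replaced by $f_0\in C_0^\infty(\R^2)$, this integral is bounded in $N$. Indeed, $\nabla Df_0$ is bounded. For large $x\in T$ it vanishes unless $\omega'$ is close to $-\hat x$, which by Lemma \ref{part} forces $\omega'\cdot\nu_T\leq-1/2$. So for $N\geq3$ the integrand is supported in a fixed bounded set. Approximating $f$ by such $f_0$ in $L^2$, we see that the first term contributes $o(N)$.

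For each $T$, the arc $J$ is empty unless $\theta$ lies in a set of measure $2/N$. Hence the second term contributes at most
$$\frac N2\sum_T\ \sup_{|J|\leq1/N}\|\nabla X_Jf\|^2_{L^2(T)} .$$
Each summand tends to zero as $N\to\infty$, by \eqref{mult} and the integrability of $|\hat f|^2$. For bounded $T$ it is at most $C|T|^{1/2}\|f\|_4^2$. By Lemma \ref{part} and dominated convergence the sum tends to zero. This proves \eqref{oN}.

Since $m_n\geq\sin1$ for $|n|\leq N$, \eqref{oN} gives $\sum_{|n|\leq N}\|\nabla w_n\|^2=o(N)$. Thus $\liminf\|\nabla w_n\|=0$ along the odd positive integers. Lemma \ref{chain}, with $n_0=1$, shows that these $w_n$ vanish. As $w$ is real and odd, $w=0$, and so $f=0$.\bull

\section{Injectivity With Respect to the Convex Hull and the Total Flux}\label{flux}

From now on we assume the hypotheses of Theorem \ref{main}.

\noindent{\bf The Convex Hull:}
We first show that there is no point $y\in\partial F_1\cap\Lambda_2$ whose outer tangent half-plane $\{x:(x-y)\cdot\nu>0\}$ misses $F_1\cup F_2$. At such a point, all but finitely many directions with $\omega\cdot\nu>0$ are free for both systems. Take $\hat\psi$ supported in $\{\xi\cdot\nu>0\}$ and $\hat\phi$ supported in $\{\xi\cdot\nu<0\}$. The limit in Theorem \ref{one} is zero for the second system. For the first system it is not zero for suitable $\phi,\psi$, which is a contradiction. The same holds with the indices exchanged.

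Suppose that the support functions satisfy $h_1(\nu)>h_2(\nu)$ for some $\nu$, with $h_2=-\infty$ if $F_2=\emptyset$. This then holds on an arc, so we can choose $\nu$ such that the supporting line of $F_1$ contains no dot. A point of $F_1$ on this line is of the excluded kind. By symmetry,
$${\rm conv}\,F_1={\rm conv}\,F_2=:\CC .$$
If $F_1=\CC$, the same observation gives $\partial\CC\subset K_2$. Then $\partial\CC$ lies in one component of $F_2$, whose complement is connected. Hence
\begin{equation}\label{same}
F_1\text{ convex}\quad\Longrightarrow\quad F_1=F_2 .
\end{equation}

\noindent{\bf The Dots:}
If $\CC\neq\emptyset$, let $x_0$ be one of the points $x_l$ in the interior of $F_2$. If $\CC=\emptyset$, let $x_0$ be a dot of $K_1$ with non-integer coefficient. By adding dots with coefficient zero, we may assume that both systems have the same dots in $\Omega=\R^2\setminus\CC$. Put $\cA=A_1-A_2$ and $b=B_1-B_2$. Theorem \ref{one}, with $y\in\Lambda_1\cap\Lambda_2$, gives
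\begin{equation}\label{lines}
\int_{\mathcal L}\cA\in2\pi\Z
\end{equation}
for every line $\mathcal L$ that misses $K_1\cup K_2$.

Through a dot $z\in\Omega$ passes a line that misses $\CC$ and the other dots. When a parallel line crosses $z$, the integral in \eqref{lines} jumps by $2\pi$ times the difference of the two coefficients at $z$. This difference is therefore an integer $k$. If $z\neq x_0$, apply to the second system the gauge function $e^{ik(\arg(x-z)-\arg(x-x_0))}$, which tends to $1$ at infinity. The new system is equivalent to the old one, and its coefficient at $z$ equals that of the first system. So we may assume that all poles of $\cA$ lie in $\CC\cup\{x_0\}$.

\noindent{\bf The Total Flux:}
The oriented lines that have $\CC\cup\{x_0\}$ strictly on their left form a connected set, on which $\int_{\mathcal L}\cA$ is now continuous. By \eqref{lines} it equals a constant $2\pi n$. Put $\kappa_\infty=\lambda_{1,\infty}-\lambda_{2,\infty}$. Moving a line of direction $\omega$ to infinity and using \eqref{coul}, we get
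$$\tfrac12(\Phi_1-\Phi_2)+\kappa_\infty(\omega)-\kappa_\infty(-\omega)=2\pi n .$$
Comparing $\omega$ with $-\omega$ we obtain, as in \cite{we,bw},
\begin{equation}\label{four}
\Phi_1-\Phi_2=4\pi n,\qquad\kappa_\infty(-\omega)=\kappa_\infty(\omega).
\end{equation}

Suppose that $\CC\ne\emptyset$; the other case is treated in Section \ref{dots}. The function
$$u(x,\omega)=\int_0^\infty\omega\cdot\cA(x+r\omega)\,dr$$
is continuous on the set of closed half-lines that avoid the poles of $\cA$. Let $y\in\partial\CC\cap F_1\cap F_2$; every extreme point of $\CC$ is such a point. By Theorem \ref{one} and continuity, $u(y,\omega)-u(y,\omega^*)\in2\pi\Z$ for $\omega\cdot\nu>0$. This difference vanishes at $\omega=\nu$. Hence
\begin{equation}\label{refl}
u(y,\omega)=u(y,\omega^*),\qquad\omega\cdot\nu>0 .
\end{equation}
Choose $y$ on a supporting line that contains no dot, and let $\omega$ tend to the direction of this line. Then \eqref{refl} says that the integral of $\cA$ over the line is zero. By continuity $n=0$. We conclude that
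\begin{equation}\label{zero}
\Phi_1=\Phi_2,\qquad\int_{\mathcal L}\cA=0\quad\text{for every line $\mathcal L$ that misses }\CC .
\end{equation}

\section{Injectivity With Respect to the Fields and the Long-Range Part}\label{inj}

\subsection{A Convex Body and Dots}

\noindent{\bf Proof of Theorem \ref{main} (a), $F_1\neq\emptyset$:}
By \eqref{same}, $F_1=F_2=\CC$. The two obstacles now coincide, and $\cA$ is continuous near $\overline\Omega$.

For $(x,\omega)\in\overline\Omega\times\Sp$, at least one of the half-lines $x\pm\R_+\omega$ avoids the interior of $\CC$. With that sign we put $w(x,\omega)=u(x,\pm\omega)$. By \eqref{zero} this is unambiguous. The function $w$ is real, continuous and even in $\omega$, and it is bounded by \eqref{coul}. By \eqref{refl}, $w(y,\rf\omega)=w(y,\omega)$ on $\partial\CC$.

Stokes' theorem on half-strips gives $\nabla_xu=-\cA-\omega^\perp Db(x,\omega)$ for half-lines that miss $\CC$. Given $x\in\Omega$, let $\nu$ be the normal at the point of $\CC$ nearest to $x$, and choose the sign so that $\pm\omega\cdot\nu\geq0$. Then $\jb x+r\leq C\jb{x\pm r\omega}$. Consequently
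\begin{equation}\label{magn}
\omega\cdot(\nabla_xw+\cA)=0,\qquad|\nabla_xw+\cA|\leq C\jb x^{1-\mu}.
\end{equation}
As $\mu>2$, the bound lies in $L^2\cap L^6$. Since $\cA$ does not depend on $\omega$, Bessel's inequality gives $\sum_{n\neq0}\|\nabla w_n\|^2<\infty$. By \eqref{split} and \eqref{real}, Lemma \ref{chain} applies with $n_0=2$. Thus $w=w_0(x)$, and \eqref{magn} gives $\cA=-\nabla w_0$. For large $|x|$ we have $w_0(x)=u(x,\hat x)$, which tends to zero uniformly. So $g=e^{iw_0}$ satisfies $\nabla g=i(A_2-A_1)g$ and tends to $1$.

We may therefore replace $A_2$ by $A_1$ without changing $S_2$. The two cases of Theorem \ref{two} show that $f=V_1-V_2$ satisfies the hypotheses of Proposition \ref{brt}. Hence $V_1=V_2$.\bull

\subsection{Dots Only}\label{dots}

\noindent{\bf Proof of Theorem \ref{main} (a), $F_1=\emptyset$:}
The integral of $\cA$ is constant on the lines that have $x_0$ on their left. By Stokes' theorem and continuity $Xb=0$, and so $b=0$. Hence
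$$\cA=k\nabla\arg(x-x_0)+\nabla(\lambda_1-\lambda_2),$$
where $k=2n$ by \eqref{four}. Let $\beta\notin\Z$ be the coefficient of the second system at $x_0$.

Almost every direction is free at $x_0$, and $\kappa_\infty$ is even. Theorem \ref{one} therefore gives, in momentum space, $e^{i\kappa_\infty}S_{\beta+k}e^{-i\kappa_\infty}=S_\beta$. As $k$ is even, $S_{\beta+k}=e^{ik\theta}S_\beta e^{-ik\theta}$. So multiplication by $G=e^{i(k\theta+\kappa_\infty)}$ commutes with $S_\beta$.

The two eigenvalues of $S_\beta$ are different. Hence $(Ge^{im\theta},e^{im'\theta})=0$ whenever $\beta$ lies between $m$ and $m'$. This means that all non-constant Fourier modes of $G$ vanish. Thus $k=0$ and $\kappa_\infty$ is constant. In particular $\Phi_1=\Phi_2$, and the potentials are related by a gauge function that tends to $1$.

We may again take $A_2=A_1$. Theorem \ref{two} (ii) gives $X(V_1-V_2)=0$ almost everywhere, and $V_1=V_2$ by \eqref{mult}.\bull

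\subsection{General Obstacles}

\begin{lemma}\label{ext}
Suppose that $F_1\neq\emptyset$ and that {\rm(b)} holds. After replacing the second system by an equivalent one, $A_1=A_2$ and $V_1=V_2$ in a set $\mathcal O=\{|x|>r_0\}$ whose closure misses $K_1\cup K_2$.
\end{lemma}

\pf We use Helgason's support theorem \cite[Chapter I, Theorem 2.6 and Corollary 2.8]{he}: a continuous, rapidly decaying function whose integrals vanish on all lines missing a compact convex set is zero outside that set. By mollification it also applies to bounded measurable functions.

By \eqref{zero} and Stokes' theorem it gives $b=0$ in $\Omega$. The circulation of $\cA$ around $\CC$ is $\Phi_1-\Phi_2=0$, so $\cA=\nabla\kappa$ in $\Omega$. By \eqref{coul} we can normalize $\kappa$ so that $\kappa-(\lambda_1-\lambda_2)\to0$ at infinity.

Given $\nu$, let $y$ be an extreme point of $\CC$ on $\partial\Pi_\nu$. As $\cA$ is continuous near $y$, $\kappa$ has a limit $\kappa(y)$ from within $\Pi_\nu$, and $u(y,\omega)=\kappa_\infty(\omega)-\kappa(y)$. By \eqref{refl}, $\kappa_\infty(\omega)=\kappa_\infty(\omega^*)$. Any two directions that are not opposite are mirror images in their bisector $\nu$. Hence $\kappa_\infty$ is constant.

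Apply to the second system the gauge function $e^{i\eta(\kappa-\kappa_\infty)}$, where $\eta$ is smooth, supported in $\Omega$, and equal to $1$ near infinity. Then $A_1=A_2$ in $\mathcal O$ for large $r_0$. Theorem \ref{two} (ii) and the support theorem give $V_1=V_2$ there.\bull

The remaining steps are carried out in \cite{eio,ei} for smooth data. We give proofs that cover our class. Write $R_j(z)=(H_j-z)^{-1}$.

\begin{lemma}\label{res}
In the situation of Lemma \ref{ext}, $1_{\mathcal O}R_1(z)1_{\mathcal O}=1_{\mathcal O}R_2(z)1_{\mathcal O}$ for all $z\notin\R$.
\end{lemma}

\pf By \eqref{gauge} we may subtract $\nabla\lambda_1$ from both potentials. Let $\eta$ be smooth and radial, equal to $0$ on a disc containing $K_1$ in its interior and to $1$ on $\mathcal O$. Put $A_e=\eta A_1^{(c)}$ and $H_e=(\mo-A_e)^2+V_1$ in $L^2(\R^2)$, with resolvent $R_e$. Write $L^2_s=\jb x^{-s}L^2$.

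The potential $A_e$ is $C^1$, and its curl and $V_1$ are $O(\jb x^{-1-\epsilon})$. For such operators, and $s>1/2$ close to $1/2$, Ikebe and Sait\=o \cite{ik} prove the following.
\begin{itemize}
\item $R_e(z):L^2_s\to L^2_{-s}$ has strongly continuous extensions to $z=E\pm i0$, $E>0$.
\item If $w=R_e(E\pm i0)\phi$ with $\phi\in L^2_s$, then $(\mo-A_e\mp\sqrt E\,\hat x)w\in L^2_{s-1}$.
\item If $(H_e-E)w=0$ near infinity, and $w$ and $(\mo-A_e)w$ belong to $L^2_{s-1}$, then $w=0$ near infinity.
\end{itemize}
We put $\delta_E=(2\pi i)^{-1}\big(R_e(E+i0)-R_e(E-i0)\big)$.

The wave operators $W_{e,\pm}$ of the pair $H_e,H_0$ are complete (compare \cite{lt}). To see this, let $H_r=(\mo-\eta\Phi_1x^\perp/2\pi|x|^2)^2$. On each angular momentum subspace, $H_r-H_0$ is a bounded potential of order $|x|^{-2}$. By \eqref{coul}, $H_e-H_r$ is a first-order operator with coefficients $O(\jb x^{-1-\epsilon})$. The first fact above and local Kato smoothness \cite[Theorem XIII.31]{rs} give completeness for both pairs, and the chain rule applies.

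Let $\chi$ be smooth, real, supported in $\mathcal O$ and equal to $1$ near infinity. Then $M=[H_e,\chi]=H_j\chi-\chi H_e$ is a first-order operator with compactly supported coefficients, and $M^*=-M$. The scattering operator of $H_j,H_e$, with identification $\chi$, is $W_{e,+}S_jW_{e,-}^*$. It does not depend on $j$.

For compact $Z\subset\mathcal O$, the operator $1_ZR_j(i)$ is Hilbert-Schmidt, by interior $H^2$ regularity. We use two consequences from stationary scattering theory \cite[Sections 6.1 and 5.5]{ya}. First, the limits $1_ZR_j(E\pm i0)1_Z$ exist in norm for almost every $E$. Second, for almost every $E>0$ the scattering matrix of $H_j,H_e$ is
$$I-2\pi i\,\mathcal F_E\big(\chi M-M^*R_j(E+i0)M\big)\mathcal F_E^*,$$
where $\mathcal F_E$ is the spectral representation of $H_e$, so that $\mathcal F_E^*\mathcal F_E=\delta_E$. Put $D_\pm=(R_1-R_2)(E\pm i0)$. By elliptic regularity these operators map $L^2_{\rm comp}(\mathcal O)$ to $H^2_{\rm loc}(\mathcal O)$. For almost every $E>0$ we obtain
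\begin{equation}\label{sand}
\delta_EMD_+M\delta_E=0 .
\end{equation}

Let $w=D_\pm\phi$ with $\phi\in L^2_{\rm comp}(\mathcal O)$. Passing to the limit from non-real $z$, we have $(H_e-E)w=0$ in $\mathcal O$ and $\chi w=R_e(E\pm i0)Mw$. If $\delta_EMw=0$, then $\chi w$ satisfies both radiation conditions. The third fact above and elliptic unique continuation then give $w=0$ in $\mathcal O$.

By \eqref{sand}, this argument yields $D_+M\delta_E=0$. Taking adjoints, $\delta_EMD_-=0$, and the same argument yields $D_-=0$. For $\phi,\psi\in L^2_{\rm comp}(\mathcal O)$, the function $((R_1-R_2)(z)\phi,\psi)$ is the Cauchy transform of a finite measure. It is thus of bounded type in the lower half-plane, and its boundary values vanish on a set of positive measure. So it vanishes there. The upper half-plane follows by taking adjoints.\bull

\noindent{\bf Proof of Theorem \ref{main} (b):}
By (a) we may assume $F_1\neq\emptyset$, and we use Lemmas \ref{ext} and \ref{res}. If $\overline{\mathbb D_r(x)}\subset\Lambda_j$ and $0<\epsilon<r$, then
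\begin{equation}\label{ctrl}
\overline{\rm span}\,\big\{\cos(t\sqrt{H_j})\phi:\ |t|<r-\epsilon,\ \phi\in L^2(\mathbb D_\epsilon(x))\big\}=L^2(\mathbb D_r(x)).
\end{equation}
One inclusion is finite speed of propagation. The other follows by duality from Tataru's theorem \cite{ta}, which holds for bounded time-independent lower-order coefficients (see also \cite{ll}). It says that a solution of $(\partial_t^2+H_j)w=0$ that vanishes on $\mathbb D_\epsilon(x)$ for $|t|<r-\epsilon$ vanishes, for these times, on $\mathbb D_{r-|t|}(x)$. We apply it in the gauge $A_j^{(c)}$, after mollifying in time.

By \eqref{ctrl} and the connectedness of $\Lambda_j$, the subspace $L^2(\mathcal O)$ is cyclic for $H_j$. By Lemma \ref{res}, the rule
$$\cU\varphi(H_1)\phi=\varphi(H_2)\phi,\qquad\phi\in L^2(\mathcal O),\quad\varphi\text{ bounded and Borel},$$
therefore defines a unitary operator $\cU:L^2(\Lambda_1)\to L^2(\Lambda_2)$. It satisfies $\cU H_1=H_2\cU$, and it is the identity on $L^2(\mathcal O)$.

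Call a point of $\Lambda_1\cap\Lambda_2$ {\it good} if $\cU$ acts as multiplication by a function of modulus one on the functions supported near it. The good points form an open set. Let $x$ be good, with $\overline{\mathbb D_{4r}(x)}\subset\Lambda_1\cap\Lambda_2$. Choose three non-collinear good points in $\mathbb D_r(x)$, one of them $x$. By \eqref{ctrl}, $\cU$ commutes with the indicators of all discs of radius at most $2r$ centered at these points. These discs generate the Borel sets of $\mathbb D_r(x)$. So $\cU$ is a multiplication operator on $L^2(\mathbb D_r(x))$, and all points of this disc are good. It follows that $\cU$ is multiplication by a function $g$, with $|g|=1$, on the unbounded component of $\Lambda_1\cap\Lambda_2$.

Up to dots, this component is the unbounded component $Y$ of $\R^2\setminus(F_1\cup F_2)$. Suppose that $F_2\not\subset F_1$. Then $Y$ is a proper open subset of the connected set $\R^2\setminus F_1$, so it has a boundary point $y\in\partial F_2\setminus F_1$. Near $y$, the set $Y$ is the whole exterior side of $\partial F_2$. Moving $y$ along $\partial F_2$, we may assume that $y\in\Lambda_1$. Take $\phi\in C_0^\infty(\Lambda_1)$ equal to $1$ near $y$. Then $\cU\phi$ lies in the form domain of $H_2$, so $|\cU\phi|\in H_0^1(\Lambda_2)$. But $|\cU\phi|=1$ in $\Lambda_2$ near $y$, which contradicts the Dirichlet condition. By symmetry $F_1=F_2$, and $\cU=g$ almost everywhere.

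The function $\tilde g=e^{-i\lambda_2}ge^{i\lambda_1}$ intertwines the operators with the $C^1$ potentials $A_1^{(c)}$ and $A_2^{(c)}$. Applying the intertwining relation to test functions shows that $\tilde g\in H^2_{\rm loc}(\Lambda_1\cap\Lambda_2)$. Comparing first-order terms gives $\nabla\tilde g=i(A_2^{(c)}-A_1^{(c)})\tilde g$. The zeroth-order terms then give $V_1=V_2$. Thus $g\in C^1$, $\nabla g=i(A_2-A_1)g$ and $g=1$ on $\mathcal O$.\bull

\noindent{\bf Proof of Corollary \ref{conj}:}
Apply to the second system the gauge function $e^{ik\arg(x-x_l)+i\eta(x)\varphi(\hat x)}$, where $x_l\in F_2$ and $\eta$ is smooth, equal to $0$ near the origin and to $1$ near infinity. This does not change $K_2$, $B_2$ or $V_2$. By \eqref{gauge} the new scattering operator is $S_1$, and Theorem \ref{main} applies.\bull

\section{Physical Considerations}

A fast particle that passes by the obstacle compares the gauge at infinity only in two opposite directions. This is why its leading phase gives the total flux only modulo $4\pi$. A reflected particle compares any two directions, and these can be brought together continuously at the normal. The ambiguity in the phase then disappears. The exact value of $\Phi$ and the function $A_\infty$ still depend on the gauge at infinity, and we do not claim that they are observable. Corollary \ref{conj} is the gauge-invariant form of our result.

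The two limits of \cite{bw} would not suffice even if $V$ were known. Adding a smooth even function $\varphi$ to $\lambda_\infty$ leaves the first of them unchanged. By \eqref{gauge}, it changes the second by a term proportional to $\partial_\theta\varphi(\omega)\,XB(x,\omega)$. Take a real $B\neq0$ such that $\hat B\in C_0^\infty$ vanishes on an open double cone. Then $XB(\cdot,\omega)=0$ for all directions $\omega$ perpendicular to a vector of the cone, and a $\varphi$ supported in these directions changes $A_\infty$ but neither limit. This $B$ is real analytic, so its support is unbounded. The reconstruction stated in \cite[Theorem 1.17]{bw} thus needs a further hypothesis when $B$ is not compactly supported. We have not used that theorem.

Two questions are left open. The first is whether Theorem \ref{main} holds without (a) and (b). Our argument for slowly decaying fields uses the sign of $d\vartheta$ in \eqref{pest}, and it uses that a ray is reflected only once. The corresponding ray problem for two smooth convex obstacles is listed as open in \cite{jr}, even in a bounded domain. The second question is whether, for a removable obstacle, a non-zero $B$ or $V$ is enough for $S$ to determine $A_\infty$ and $V$ together.

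\end{document}
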